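\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\one}{\bm{1}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}

\begin{document}

\title{Errorless retrieval of up to $N/2$ patterns in an associative memory model with non-monotonic transfer functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hebbian network of $N$ neurons retrieves many more random patterns when its transfer function is non-monotonic. Dynamical mean-field theory gives a capacity of about $0.36N$ for Morita's function, and piecewise-linear functions reach about $0.4N$. These values rest on numerical, heuristic or local arguments, because the network has no energy function. In this work, we construct a Lyapunov function for a piecewise-linear model and prove retrieval at every pattern ratio $\alpha<1/2$. If the overlap of the cue exceeds an explicit threshold $M_{\rm c}(\alpha)<1$, the network converges exponentially to an equilibrium that reads out the pattern without a single error. This holds in continuous time, and for small time steps, when the cue is held for a finite period. In discrete time, a modified transfer function achieves the same with the cue entering only through the initial state. The retrieved states have no cross-talk noise, and we prove that no transfer function admits such states for $\alpha>1/2$. The capacity for super-retrieval is therefore exactly $N/2$.
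\end{abstract}

\maketitle

\section{Introduction}

The theory of associative memory owes much of its development to the energy function of the Hopfield model~\cite{Hopfield}. With $p=\alpha N$ random patterns stored by Hebb's rule, replica theory predicts retrieval with a small fraction of errors up to $\alpha\simeq0.138$~\cite{Amit}. Rigorous lower bounds have also been obtained from the energy landscape~\cite{Newman,Feng}.

Morita (1993) found that the same couplings perform much better with a non-monotonic transfer function, and estimated a capacity of $0.32$~\cite{Morita}. Yoshizawa, Morita, and Amari (1993) obtained locally stable equilibria of a piecewise-linear version up to $\alpha\simeq0.398$~\cite{YMA}. Shiino and Fukai (1993) predicted a \emph{super-retrieval} phase, in which the cross-talk noise vanishes and the readout is errorless~\cite{SF}. Kabashima and Mimura (2025) turned to the dynamics. They solved the dynamical mean-field theory (DMFT) of Morita's model numerically, and found a basin of attraction extending to $\alpha\simeq0.36$~\cite{KM}. This approach has since been applied to plastic synapses and to correlated patterns~\cite{Hara,Callegaris}. It describes a finite number of time steps, however, and its cost makes the continuous-time limit hard to reach. To our knowledge, convergence from a corrupted cue has not been proved for these non-monotonic analog networks at any $\alpha>0$.

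In this work, we give such a proof for every $\alpha<1/2$. It covers all times, yields zero errors, and provides a basin of attraction in closed form. We also show that $1/2$ is the exact limit of super-retrieval over all transfer functions. The couplings and the retrieval dynamics are those of Ref.~\cite{KM}. We use the freedom to choose the transfer function, the time step, and the way in which the cue is presented.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:lyap} contains the main tool, a Lyapunov function for a whole polytope of equilibria. Section~\ref{sec:results} derives the retrieval theorems and the upper bound, and relates them to earlier studies. Section~\ref{sec:summary} gives a summary and discussion. The longer proofs are in the appendices.

\section{Associative memory model with non-monotonic neurons}
\label{sec:model}

Let $\Xi=(\bm\xi^1,\ldots,\bm\xi^p)$ be an $N\times p$ matrix of independent uniform signs. We fix a rational $\alpha=p/N$, and ``with high probability'' means with probability tending to one as $N\to\infty$. The Hebbian couplings with zero diagonal are
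\begin{align}
J=W-\alpha I,\qquad W=\frac1N\Xi\Xi^\top .
\end{align}
The potentials $a_i$ and outputs $x_i$ evolve by
\begin{align}
\bm a^{t+1}=\bm a^t+\gamma\left(-\bm a^t+J\bm x^t\right),\qquad x_i^t=f(a_i^t),
\label{eq:dyn}
\end{align}
where $f$ is odd. We write $\tau=\gamma t$, and use $\gamma=0$ to denote the continuous-time dynamics $d\bm a/d\tau=-\bm a+J\bm x$. The readout overlap with the target $\bm\xi^1$ is $M=N^{-1}\sum_i\xi_i^1\,\sign(a_i)$.

The cue $\bm s^0\in\{\pm1\}^N$ differs from $\bm\xi^1$ on a set $E$ that is independent of the patterns, with $1-2|E|/N\to M^0$. Multiplying the variables of neuron $i$ by $\xi_i^1$, we may take $\bm\xi^1=\one=(1,\ldots,1)^\top$. The other $p-1$ patterns still form a matrix $X$ of independent signs. With $\bar x=N^{-1}\sum_ix_i$,
\begin{align}
J\bm x=\bar x\one+\frac1NXX^\top\bm x-\alpha\bm x ,
\label{eq:decomp}
\end{align}
and the middle term is the cross-talk noise. A \emph{super-retrieval state} is an equilibrium with $a_i>0$ for all $i$ and $X^\top\bm x=0$.

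For parameters $0<h\le1$ and $L\ge1$, put $\theta=\alpha+h$ and
\begin{align}
g(u)=\max\left\{-L,\ \min\left\{1,\frac{\theta-u}{\alpha}\right\}\right\},\qquad
f_0(a)=\begin{cases}2a/h,&|a|\le h/2,\\ \sign(a)\,g(|a|),&|a|>h/2 .\end{cases}
\label{eq:f0}
\end{align}
Like Morita's function, $f_0$ rises steeply, has a plateau, falls, and saturates at a negative value. As $h\to0$ and $L\to\infty$ it tends to $\sign(a)-a/\alpha$, a function of the type studied in Ref.~\cite{YMA}.

We say that neuron $i$ is \emph{held} if the sign in its output is fixed to the cue,
\begin{align}
x_i=s_i^0\,g(s_i^0a_i),
\label{eq:held}
\end{align}
and \emph{free} if $x_i=f_0(a_i)$. A held neuron at $a_i=0$ outputs $s_i^0$. The initialization of Ref.~\cite{KM} thus amounts to starting from $\bm a=0$ and holding all neurons for one step.

The geometric study of equilibria for such neurons goes back to Ref.~\cite{YMA}, and a related statistical-mechanical calculation gives $\alpha\simeq0.41$~\cite{Brunel}. Equilibrium calculations by self-consistent signal-to-noise analysis (SCSNA) have suggested limits close to $1/2$, whereas simulations become unstable near $0.4$~\cite{Fukai,Okada}. We therefore do not claim the number $1/2$ as new for the mere existence of equilibria. The question addressed here is whether the equilibria attract a macroscopic region, and whether they can be reached from a cue.

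\section{Lyapunov analysis}
\label{sec:lyap}

Let $\varphi$ and $\bar\Phi$ be the density and the upper tail of the standard Gaussian distribution. For $0<\alpha<1/2$, we define $M_{\rm c}(\alpha)$ as the solution $M$ of
\begin{align}
\frac{2(M-\alpha)^2}{1+M}\,\frac{z}{\varphi(z)-z\bar\Phi(z)}=1+2\alpha-2M,
\qquad \bar\Phi(z)=\frac{2\alpha}{1+M},
\label{eq:Mc}
\end{align}
in the interval $\max\{\alpha,4\alpha-1\}<M<1$. On this interval $z$ is positive and increasing, so the left-hand side of the first equation increases from zero. The right-hand side decreases from a positive value and vanishes at $M=\alpha+1/2$. Hence the solution exists, is unique, and satisfies
\begin{align}
M_{\rm c}(\alpha)<\alpha+\tfrac12 .
\end{align}

All the randomness in our retrieval theorems enters through the following lemma, which is proved in Appendix~\ref{app:random}.

\begin{lemma}
\label{lem:random}
Let $0<\alpha<1/2$ and $M^0>M_{\rm c}(\alpha)$. There are $h\in(0,1]$, $L\ge1$ and $\kappa,K,\epsilon_0>0$, independent of $N$, such that the following hold with high probability.
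\begin{enumerate}
\item[(i)] $\|W\|\le3$ and $\|J\|\le3$.
\item[(ii)] $\bm v^\top J\bm v\le(h/16)\|\bm v\|^2$ for every $\bm v$ with at most $\epsilon_0N$ nonzero entries.
\item[(iii)] For every $\bm b\in\mathbb R^p$ there is a $\bm v$, vanishing on $E$, with $\Xi^\top\bm v/N=\bm b$ and $\|\bm v\|_\infty\le K\|\bm b\|$.
\item[(iv)] There is an $\bm x^\circ$ with mean $\theta$ and $X^\top\bm x^\circ=0$, such that $x_i^\circ=-1$ on $E$ and $-L+\kappa\le x_i^\circ\le1-\kappa$ outside $E$.
\end{enumerate}
\end{lemma}

It is useful to analyze a slightly more general dynamics. Let $\Hs$ be the set of held neurons, and let $f_i$ be the function in Eq.~(\ref{eq:held}) for $i\in\Hs$ and $f_0$ otherwise. We allow the outputs
\begin{align}
x_i^t=f_i(a_i^t)+w_i^t,\qquad |w_i^t|\le2L,\qquad w_i^t=0\ \text{ if }|a_i^t|\le B,
\label{eq:general}
\end{align}
where $B$ is a large constant and $\bm w^t$ is otherwise arbitrary. In continuous time we take $\bm w=0$. Define the polytope
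\begin{align}
\Pol_\Hs=\left\{\theta\one-\alpha\bm x:\ X^\top\bm x=0,\ \ \bar x=\theta,\ \ \bm x\in[-L,1]^N,\ \ x_i=-1\text{ on }\Hs\cap E\right\}.
\label{eq:poly}
\end{align}
It is nonempty by Lemma~\ref{lem:random}(iv), and it grows when neurons are released from $\Hs$. Each point $\bm a^*=\theta\one-\alpha\bm x^*$ of $\Pol_\Hs$ has
\begin{align}
h\le a_i^*\le\theta+\alpha L,\qquad f_i(a_i^*)=x_i^*,\qquad J\bm x^*=\bm a^* .
\label{eq:range}
\end{align}
It is therefore a super-retrieval state. In particular, a held neuron with a wrong cue bit has the wrong output $-1$ but the correct potential $\theta+\alpha$. Since $f_0(\theta+\alpha)=-1$, releasing it leaves the equilibrium unchanged.

\begin{proposition}
\label{prop:main}
Suppose that (i)--(iv) of Lemma~\ref{lem:random} hold. There are positive constants $r,\nu,C_0$, $\gamma_0<1$ and $B\ge2(\theta+\alpha L)$, independent of $N$ and $\Hs$, with the following property. Let $0\le\gamma\le\gamma_0$, and assume either that all neurons are held or that $\dist(\bm a(0),\Pol_\Hs)\le r\sqrt N$. Then the dynamics with outputs~(\ref{eq:general}) converges to a point of $\Pol_\Hs$, and
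\begin{align}
\dist(\bm a(\tau),\Pol_\Hs)\le C_0e^{-\nu\tau}\,\dist(\bm a(0),\Pol_\Hs)\qquad\text{for all }\tau\ge0 .
\label{eq:contract}
\end{align}
\end{proposition}

The proof is given in Appendix~\ref{app:lyap}. Its idea is to split the transfer function into a falling part and a rising part, and to build a function of Lur'e--Postnikov type~\cite{Khalil} from their integrals. The falling part is stabilizing, because $W$ is positive semidefinite and the slope is never below $-1/\alpha$. With suitable weights, the main cross term between the two parts cancels. The remaining dangerous term couples only those neurons whose potential is nearly zero or has the wrong sign. These neurons are few, and by Lemma~\ref{lem:random}(ii) a small set of neurons interacts only weakly with itself.

\section{Results}
\label{sec:results}

Throughout this section, $h$, $L$, $\gamma_0$, $\nu$ and $B$ are the constants of Lemma~\ref{lem:random} and Proposition~\ref{prop:main}. They depend only on $\alpha$ and $M^0$.

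\subsection{Retrieval from a held cue}

\begin{theorem}
\label{thm:held}
Let $0<\alpha<1/2$ and $M^0>M_{\rm c}(\alpha)$. There are constants $\tau_0$ and $C$, independent of $N$, such that the following holds with high probability for all $0\le\gamma\le\gamma_0$. Start from $\bm a=0$, hold all neurons for a time of at least $\tau_0$, and then run Eq.~(\ref{eq:dyn}) with $f=f_0$. The network converges to a super-retrieval state, and
\begin{align}
1-M(\tau)\le Ce^{-2\nu\tau},
\label{eq:rate}
\end{align}
where $\tau$ is measured from the release. In particular, $M(\tau)=1$ exactly at all times after one of order $\log N$.
\end{theorem}

\noindent\emph{Proof.}
By Eq.~(\ref{eq:range}), the origin is within $(\theta+\alpha L)\sqrt N$ of the polytope for which all neurons are held. Choose $\tau_0$ with $C_0e^{-\nu\tau_0}(\theta+\alpha L)\le r$. By Proposition~\ref{prop:main}, at the release the state is within $r\sqrt N$ of that polytope, and hence of the larger polytope $\Pol_\emptyset$. We now apply the proposition again with $\Hs=\emptyset$. A neuron with $a_i\le0$ contributes at least $h^2$ to the squared distance, so
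\begin{align}
1-M\le\frac{2\,\dist(\bm a,\Pol_\emptyset)^2}{h^2N}.
\label{eq:Mdist}
\end{align}
This gives Eq.~(\ref{eq:rate}). Finally, the number of neurons with $a_i\le0$ is zero once the distance falls below $h$. \hfill$\square$

\medskip
Table~\ref{tab:basin} lists some initial overlaps that are sufficient. At $\alpha=0.36$, the capacity found in Ref.~\cite{KM}, a cue with $10\%$ of its bits reversed is corrected completely. At $\alpha=0.45$, the same is true for $3.5\%$.

\begin{table}[h]
\caption{\label{tab:basin}Initial overlaps that satisfy $M^0>M_{\rm c}(\alpha)$, as checked by substitution into Eq.~(\ref{eq:Mc}).}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\alpha$&0.10&0.20&0.30&0.36&0.40&0.45&0.49\\
$M^0$&0.29&0.50&0.68&0.79&0.85&0.93&0.99
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Retrieval by autonomous dynamics}

Holding the cue requires a neuron to remember its cue bit. In discrete time this bit can be stored in the potential itself, so that Eq.~(\ref{eq:dyn}) is used without any modification.

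\begin{theorem}
\label{thm:auto}
Let $0<\alpha<1/2$, $M^0>M_{\rm c}(\alpha)$ and $0<\gamma\le\gamma_0$. There are a bounded, odd, Lipschitz function $f$ that equals $f_0$ on $[-B,B]$, and positive numbers $A_1,\ldots,A_n$, all independent of $N$, with the following property. Divide the neurons into $n$ blocks of equal size up to rounding, and set $a_i^0=A_js_i^0$ in block $j$. With high probability, Eq.~(\ref{eq:dyn}) converges to a super-retrieval state, and Eq.~(\ref{eq:rate}) holds for all $\tau\ge0$ with a constant $C$ independent of $N$.
\end{theorem}

\noindent\emph{Proof.}
Put $B_k=(3B/\gamma)(1-\gamma)^{-k}$ for $k\ge0$. Choose integers $T$ and $n$ such that
\begin{align}
C_0e^{-\nu\gamma T}\max\{r,\theta+\alpha L\}\le\frac r2,\qquad B_0\sqrt{\frac2n}\le\frac r2 .
\label{eq:Tn}
\end{align}
Since $B_0\ge3B$ and $B_{k+1}-B_k\ge3B$, the intervals $[0,B]$ and $[B_k-B,B_k+B]$ are disjoint. For $a\ge0$ we define
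\begin{align}
f(a)=\begin{cases}f_0(a),&a\le B,\\ g(a-B_k),&|a-B_k|\le B,\quad1\le k\le nT .\end{cases}
\end{align}
We interpolate linearly in the gaps, continue by a constant after the last interval, and extend $f$ as an odd function. Then $|f|\le L$. We take $A_j=B_{jT}$.

For a neuron in block $j$, subtract the freely decaying initial value:
\begin{align}
\hat a_i^t=\begin{cases}a_i^t-s_i^0B_{jT-t},&t<jT,\\ a_i^t,&t\ge jT .\end{cases}
\end{align}
Suppose that $|\hat a_i^t|\le B$. Then $f(a_i^t)$ equals $s_i^0g(s_i^0\hat a_i^t)$ for $t<jT$, and $f_0(\hat a_i^t)$ for $t\ge jT$. If $|\hat a_i^t|>B$, it differs from these values by at most $2L$. The outputs therefore have the form~(\ref{eq:general}) as functions of $\hat{\bm a}^t$. For $(j-1)T\le t<jT$, the held set $\Hs_j$ consists of blocks $j,\ldots,n$. From time $nT$ on, it is $\Hs_{n+1}=\emptyset$.

Because $(1-\gamma)B_k=B_{k-1}$, the vector $\hat{\bm a}^t$ obeys the update rule in Eq.~(\ref{eq:dyn}), with one exception. At time $jT$, each neuron of block $j$ receives the extra displacement $s_i^0B_0$. For large $N$, the norm of this displacement is at most $r\sqrt N/2$ by Eq.~(\ref{eq:Tn}).

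We have $\hat{\bm a}^0=0$, and $\Hs_1$ contains all neurons. By Proposition~\ref{prop:main} and Eq.~(\ref{eq:Tn}), the first $T$ steps bring the state within $r\sqrt N/2$ of $\Pol_{\Hs_1}\subset\Pol_{\Hs_2}$. After the displacement, it is still within $r\sqrt N$ of $\Pol_{\Hs_2}$. The same argument applies to each later block, so by induction
\begin{align}
\dist(\hat{\bm a}^{jT},\Pol_{\Hs_{j+1}})\le r\sqrt N,\qquad j=1,\ldots,n .
\end{align}
For $t\ge nT$ we have $\hat{\bm a}^t=\bm a^t$, and no further displacement occurs. Proposition~\ref{prop:main} and Eq.~(\ref{eq:Mdist}) complete the proof, with $C$ enlarged to cover the first $nT$ steps. \hfill$\square$

\medskip
Retrieval with small errors does not need an exactly tuned transfer function. Suppose that in either theorem every output is perturbed by at most $\eta$ at all times. This covers smoothing $f$, or changing its slope slightly. For every $\epsilon>0$, a small enough $\eta$, independent of $N$, keeps $M\ge1-\epsilon$ forever after a finite time.

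Indeed, by Lipschitz continuity, perturbed and unperturbed trajectories from the same point separate by only $O(\eta\sqrt N)$ over any fixed period. Fix $r'\le r$. The unperturbed trajectory comes within $r'\sqrt N/2$ of $\Pol_\emptyset$ in a time independent of $N$, so for small $\eta$ the perturbed one comes within $r'\sqrt N$. From any such point, Eq.~(\ref{eq:contract}) keeps the unperturbed distance below $C_0r'\sqrt N$ and reduces it to $r'\sqrt N/2$ in a fixed period. Repeating this argument, the perturbed distance never exceeds $(C_0+1)r'\sqrt N$. The claim follows from Eq.~(\ref{eq:Mdist}) for small $r'$.

\subsection{Upper bound on the capacity}

The next result does not involve the transfer function. We write $\bm v_-$ for the negative part of a vector $\bm v$.

\begin{theorem}
\label{thm:upper}
Let $\alpha>1/2$. With high probability, no transfer function has a super-retrieval state for the target pattern. For $1/2<\alpha<1$, there is moreover an $\eta>0$ such that, with high probability, every $\bm x$ with $\bar x>0$ satisfies
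\begin{align}
\left\|\frac1NXX^\top\bm x\right\|+\left\|(J\bm x)_-\right\|\ge\eta\,\bar x\sqrt N .
\label{eq:upper}
\end{align}
\end{theorem}

Thus, above $\alpha=1/2$, the cross-talk noise and the wrongly signed potentials cannot both be small relative to the signal. The origin of the threshold is simple. In a super-retrieval state, $a_i=\bar x-\alpha x_i>0$. For $\alpha\ge1/2$ this places $\bm x$ in the cone $\{x_i\le2\bar x\text{ for all }i\}$, which is the image of the positive orthant under the orthogonal matrix $R=2\one\one^\top/N-I$. As in Wendel's theorem~\cite{Wendel}, a random subspace of codimension larger than $N/2$ misses an orthant. The proof is given in Appendix~\ref{app:upper}.

\subsection{Connection to earlier studies}

In the fixed-point conditions of DMFT and SCSNA~\cite{KM,SF}, the potential of a neuron is written as $a=m+\phi+\Lambda f(a)$. Here $m$ is the output overlap, $\phi$ is Gaussian noise of variance $\sigma_\phi^2$, and $\Lambda$ is the integrated feedback coefficient. The states in $\Pol_\emptyset$ correspond to
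\begin{align}
m=\theta,\qquad\sigma_\phi=0,\qquad\Lambda=-\alpha .
\end{align}
The single-neuron equation $x=f_0(m+\Lambda x)$ is then solved by every $x\in[-L,1]$. This is an extreme case of the multiple branches observed in Ref.~\cite{KM}, where the branch taken by each neuron depends on its history. We avoid having to determine the branches by proving attraction to the whole polytope.

The same conditions suggest that Theorem~\ref{thm:upper} extends to all errorless equilibria reached by the dynamics. If $f$ is bounded and $\sigma_\phi>0$, the Gaussian tail of $\phi$ makes a positive fraction of the potentials negative. This remark relies on the mean-field equations and is not a proof.

Finally, the held phase is related to decoding by linear programming~\cite{CandesTao}. The vector $\bm x^\circ$ plays the role of a dual certificate: it is orthogonal to the other patterns and has a prescribed value on the corrupted bits. In our case the neuronal dynamics itself finds such a vector.

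\section{Summary and Discussion}
\label{sec:summary}

In this study, we proved that a Hebbian network of non-monotonic neurons retrieves a corrupted pattern without error at every $\alpha<1/2$. The final state is an equilibrium, it is approached exponentially, and the set of such equilibria attracts a neighborhood of radius proportional to $\sqrt N$. The guaranteed basin is $M^0>M_{\rm c}(\alpha)$. Together with Theorem~\ref{thm:upper}, this fixes the super-retrieval capacity at $1/2$. It exceeds the value $0.36$ found by DMFT~\cite{KM} and the values near $0.4$ found by local stability analysis and simulation~\cite{YMA,Brunel,Fukai}.

The results have several limitations. The transfer function is matched to $\alpha$, so we make no claim about the capacity of Morita's original function. The bound $\gamma_0$ is not optimized and need not include the value $0.1$ used in Ref.~\cite{KM}. The condition $M^0>M_{\rm c}(\alpha)$ is shown to be sufficient, not necessary. Theorem~\ref{thm:upper} does not exclude retrieval by states that retain cross-talk noise.

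The presentation of the cue also matters in our proofs. Theorem~\ref{thm:held} holds the cue for a finite period. Theorem~\ref{thm:auto} replaces this by a transfer function with many humps and block-dependent initial amplitudes. Whether $1/2$ can be reached when the cue is shown for a single step, or by autonomous dynamics in continuous time, remains open.

\appendix

\section{Derivation of Lemma~\ref{lem:random}}
\label{app:random}

We use four published facts about matrices of independent uniform signs. Each holds with high probability.

\begin{enumerate}
\item[(F1)] For $0<\alpha<1$, the largest and smallest nonzero eigenvalues of $\Xi\Xi^\top/N$, and of $XX^\top/N$, are within $o(1)$ of $(1\pm\sqrt\alpha)^2$~\cite{BaiYin}.
\item[(F2)] For each $\delta>0$ there is an $\epsilon_0>0$ such that $\|\Xi^\top\bm v\|^2\le(1+\delta)p\|\bm v\|^2$ for all $\bm v$ with at most $\epsilon_0N$ nonzero entries~\cite{RIP}.
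\item[(F3)] For each $\delta>0$ there is a $c>0$ such that an $N'\times p$ sign matrix $\Gamma$ with $N'\ge(1+\delta)p$ satisfies $\|\Gamma\bm b\|_1\ge cN'\|\bm b\|$ for all $\bm b$~\cite{Litvak}.
\item[(F4)] Let $\Omega$ be the intersection of the unit sphere of $\mathbb R^N$ with a deterministic closed convex cone. Its statistical dimension is $\delta(\Omega)=\mathbb E\,(\max_{\bm v\in\Omega}\bm z\cdot\bm v)_+^2$, where $\bm z$ is a standard Gaussian vector. Assume that $\delta(\Omega)$ is of order $N$. If $\liminf\delta(\Omega)/N>\alpha$, then $\ker X^\top$ meets $\Omega$. If $\limsup\delta(\Omega)/N<\alpha$, it does not (Theorem~I of Ref.~\cite{OT}).
\end{enumerate}

The conclusions of (F1)--(F3) are unchanged when rows are multiplied by signs, so they also hold after setting $\bm\xi^1=\one$. We condition on $E$ throughout.

We first prove (iv), which determines $h$, $L$ and $\kappa$. Put $\rho=(1+M^0)/2$, and define $z$ by $\bar\Phi(z)=\alpha/\rho$. For a standard Gaussian variable $Z$,
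\begin{align}
\mu:=\mathbb E(Z-z)_+=\varphi(z)-z\bar\Phi(z),\quad
\mathbb E[Z(Z-z)_+]=\frac\alpha\rho,\quad
\mathbb E(Z-z)_+^2=\frac\alpha\rho-z\mu .
\end{align}
For a function $\chi$, let
\begin{align}
I_0=\rho\,\mathbb E\chi(Z)-(1-\rho),\qquad I_1=-\rho\,\mathbb E[Z\chi(Z)],\qquad I_2=\rho\,\mathbb E\chi(Z)^2+1-\rho .
\end{align}
Consider first $\chi_0(Z)=1-\Delta(Z-z)_+$ with $\Delta=(M^0-\alpha)/(\rho\mu)$. It gives $I_0=\alpha$, $I_1=\alpha\Delta$, and
\begin{align}
I_2=1+2\alpha-2M^0+\alpha\Delta^2-\rho\Delta^2z\mu .
\end{align}
Therefore
\begin{align}
I_1^2-\alpha I_2=\alpha\left[\frac{(M^0-\alpha)^2z}{\rho\mu}-(1+2\alpha-2M^0)\right],
\end{align}
which is positive because $M^0>M_{\rm c}(\alpha)$.

Now replace $\chi_0$ by
\begin{align}
\chi(Z)=1-2\kappa-\Delta'\min\{(Z-z)_+,z_1\},
\end{align}
where $\Delta'$ is fixed by the requirement $I_0=\alpha+h=\theta$. As $h,\kappa\to0$ and $z_1\to\infty$, we have $\Delta'\to\Delta$ and $\chi\to\chi_0$ in mean square. We can thus fix $h,\kappa,z_1>0$ so that $\Delta'>0$, $I_1>0$ and $I_1^2>\alpha I_2$. We then fix $L\ge1$ so that $\chi\ge-L+2\kappa$.

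Let $\mathcal Q$ be the set of vectors that satisfy all conditions in (iv) except $X^\top\bm x=0$. It is compact and convex, and it does not contain the origin. Let $\Omega$ be its radial projection onto the unit sphere.

Given a Gaussian vector $\bm z$, set $x_i=-1$ on $E$ and $x_i=\chi(-z_i)+\zeta$ elsewhere, with $\zeta$ chosen so that $\bar x=\theta$. By the law of large numbers, in probability,
\begin{align}
\zeta\to0,\qquad\bm z\cdot\bm x/N\to I_1,\qquad\|\bm x\|^2/N\to I_2 .
\end{align}
In particular, $\bm x\in\mathcal Q$ with high probability. It follows that $\liminf\delta(\Omega)/N\ge I_1^2/I_2>\alpha$. By (F4), $\ker X^\top$ meets $\mathcal Q$, which proves (iv).

Statement (i) follows from (F1), since $(1+\sqrt{1/2})^2<3$ and $W$ is positive semidefinite. Statement (ii) follows from (F2) with $\delta=h/16$.

For (iii), let $\Gamma$ consist of the rows of $\Xi$ outside $E$. Since $\rho>\alpha$, (F3) gives $\|\Gamma\bm b\|_1/N\ge\|\bm b\|/K$ for some constant $K$. The left-hand side is the support function of the convex set $\{\Gamma^\top\bm v/N:\|\bm v\|_\infty\le1\}$. This set therefore contains the ball of radius $1/K$, which is (iii). \hfill$\square$

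\section{Derivation of Proposition~\ref{prop:main}}
\label{app:lyap}

Below, $C$ denotes constants that depend only on $\alpha,h,L,\kappa$ and $K$. We abbreviate $\Pol=\Pol_\Hs$.

\subsection{Decomposition of the transfer functions}

We write $f_i=\ell_i+d_i$. For a held neuron, $\ell_i=f_i$ and $d_i=0$. For a free neuron,
\begin{align}
\ell_i(a)=1+\sign(a)\left[g(|a|)-1\right],\qquad d_i(a)=\max\{-2,\min\{0,2a/h-1\}\}.
\end{align}
In all cases $\ell_i$ is continuous and piecewise linear, with slopes $0$ and $-1/\alpha$, and $|\ell_i|\le3L$. Hence
\begin{align}
e_i(a)=a+\alpha\ell_i(a)-\theta
\end{align}
has slopes $1$ and $0$. Its zero set $\mathcal Z_i$ is the point $\theta+\alpha$ for $i\in\Hs\cap E$, and the interval $[h,\theta+\alpha L]$ otherwise. Outside $\mathcal Z_i$, the function $e_i$ has at most one flat piece. That piece has length $\alpha(1+L)$ and lies at distance at least $2h$ from $\mathcal Z_i$. Consequently,
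\begin{align}
|e_i(a)|\ge c_1\,\dist(a,\mathcal Z_i),\qquad c_1=\frac{2h}{2h+\alpha(1+L)} .
\label{eq:c1}
\end{align}

Fix $\bm a^*=\theta\one-\alpha\bm x^*\in\Pol$. For a state $\bm a$, let $\bm e$, $\bm d$ and $\bm y$ have the entries $e_i(a_i)$, $d_i(a_i)$ and $y_i=\ell_i(a_i)-x_i^*$. All three vanish at $\bm a=\bm a^*$. Using $W\bm x^*=\theta\one$, the velocity $\bm F=-\bm a+J\bm x$ becomes
\begin{align}
\bm F=-\bm e+W\bm y+J\bm d+J\bm w .
\label{eq:F}
\end{align}
Define
\begin{align}
D=\bm y^\top W\bm y+\|\bm e\|^2 .
\end{align}
This does not depend on the choice of $\bm a^*$, because $\Xi^\top\bm x^*$ is the same throughout $\Pol$. By Lemma~\ref{lem:random}(i), we have $\|W\bm y\|^2\le3\,\bm y^\top W\bm y$.

Since $\ell_i$ is nonincreasing and $e_i$ is nondecreasing, $y_ie_i\le0$. If $d_i\ne0$, the neuron is free and $a_i<h/2<a_i^*$. In that case $y_i\ge0$, $e_i\le-h/2$ and $-2\le d_i<0$. Thus, for all $i$,
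\begin{align}
y_ie_i\le0,\qquad y_id_i\le0,\qquad d_ie_i\ge\frac h4d_i^2,\qquad|d_i|\le\frac4h|e_i| .
\label{eq:signs}
\end{align}

\subsection{Lyapunov function}

With $c=h/72$, we define
\begin{align}
V(\bm a|\bm a^*)=\sum_{i=1}^N\int_{a_i^*}^{a_i}\left[x_i^*-\ell_i(u)+c\,e_i(u)+d_i(u)\right]du ,
\end{align}
so that $\nabla V=-\bm y+c\bm e+\bm d$. Each integrand vanishes at $a_i^*$ and has slopes between $c$ and $\lambda=1/\alpha+2/h$. Hence $\nabla V$ is $\lambda$-Lipschitz, and
\begin{align}
\frac c2\|\bm a-\bm a^*\|^2\le V\le\frac\lambda2\|\bm a-\bm a^*\|^2 .
\label{eq:Vnorm}
\end{align}
When we multiply $\nabla V$ by Eq.~(\ref{eq:F}), the two terms $\mp\bm y^\top W\bm d$ cancel, leaving
\begin{align}
\nabla V\cdot(\bm F-J\bm w)={}&\bm y\cdot(\bm e+\alpha\bm d)-\bm y^\top W\bm y-\bm d\cdot\bm e+\bm d^\top J\bm d\nonumber\\
&-c\|\bm e\|^2+c\,\bm e^\top(W\bm y+J\bm d).
\label{eq:identity}
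\end{align}

Assume for now that
\begin{align}
\bm d\text{ has at most }\epsilon_0N\text{ nonzero entries.}
\label{eq:sparse}
\end{align}
By Eq.~(\ref{eq:signs}), the first term in Eq.~(\ref{eq:identity}) is nonpositive. By Eq.~(\ref{eq:signs}) and Lemma~\ref{lem:random}(ii),
\begin{align}
-\bm d\cdot\bm e+\bm d^\top J\bm d\le-\frac{3h}{16}\|\bm d\|^2 .
\end{align}
Young's inequality bounds the last term by
\begin{align}
c\,\bm e^\top(W\bm y+J\bm d)\le\frac c2\|\bm e\|^2+3c\,\bm y^\top W\bm y+9c\|\bm d\|^2 .
\end{align}
Since $9c=h/8$ and $1-3c\ge c/2$, we obtain $\nabla V\cdot(\bm F-J\bm w)\le-(c/2)D$.

Next, take $B\ge\max\{1,2(\theta+\alpha L)\}$. If $w_i\ne0$, then $|e_i|\ge c_1B/2$ by Eq.~(\ref{eq:c1}), while $|w_i|\le2L$ and $|y_i|\le4L$. Therefore $\|\bm w\|\le C\|\bm e\|/B$ and $|\bm y\cdot\bm w|\le C\|\bm e\|^2/B$. Together with Eq.~(\ref{eq:signs}), this gives
\begin{align}
\nabla V\cdot J\bm w=-\bm y^\top W\bm w+\alpha\,\bm y\cdot\bm w+(c\bm e+\bm d)^\top J\bm w\le\frac{CD}{B}.
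\end{align}
Fixing $B$ large enough, we arrive at
\begin{align}
\nabla V\cdot\bm F\le-\frac c4D,\qquad\|\bm F\|^2\le CD .
\label{eq:dissip}
\end{align}
In discrete time, the Lipschitz bound on $\nabla V$ yields
\begin{align}
V(\bm a+\gamma\bm F)\le V(\bm a)+\gamma\nabla V\cdot\bm F+\frac{\lambda\gamma^2}2\|\bm F\|^2\le V(\bm a)-\frac{c\gamma}8D
\label{eq:step}
\end{align}
for all $\gamma$ below a constant $\gamma_0<1$.

\subsection{Distance to the polytope}

We now show that, for every $\bm a$,
\begin{align}
C^{-1}D\le\dist(\bm a,\Pol)^2\le CD .
\label{eq:errorbound}
\end{align}
The first inequality holds because $\ell_i$ and $e_i$ are Lipschitz. The second is an error bound in the sense of Hoffman~\cite{Hoffman}. We obtain a constant independent of $N$ by the standard device of mixing with a strictly feasible point.

Project each $a_i$ onto $\mathcal Z_i$ to obtain $\bm a'$, so that $\|\bm a-\bm a'\|\le\|\bm e\|/c_1$. Put $x_i'=\ell_i(a_i')=(\theta-a_i')/\alpha$. Then $\bm x'\in[-L,1]^N$ and $x_i'=-1$ on $\Hs\cap E$. Only the linear equations in Eq.~(\ref{eq:poly}) can fail. Their residual $\bm b=\Xi^\top(\bm x'-\bm x^*)/N$ satisfies
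\begin{align}
N\|\bm b\|^2=(\bm x'-\bm x^*)^\top W(\bm x'-\bm x^*)\le CD ,
\end{align}
because $\|\bm x'-\bm x^*-\bm y\|\le\|\bm a-\bm a'\|/\alpha$.

Take $\bm v$ from Lemma~\ref{lem:random}(iii) and $\bm x^\circ$ from Lemma~\ref{lem:random}(iv), and set
\begin{align}
\tilde{\bm x}=(1-\omega)(\bm x'-\bm v)+\omega\bm x^\circ,\qquad\omega=\frac{K\|\bm b\|}{\kappa+K\|\bm b\|}.
\end{align}
Then $\Xi^\top\tilde{\bm x}=\Xi^\top\bm x^*$. Outside $E$ we have $\tilde x_i\in[-L,1]$, because $(1-\omega)|v_i|\le\omega\kappa$. On $E$, the entry $\tilde x_i$ is a convex combination of $x_i'$ and $-1$. Hence $\theta\one-\alpha\tilde{\bm x}\in\Pol$. Moreover,
\begin{align}
\|\tilde{\bm x}-\bm x'\|_\infty\le K\|\bm b\|+\omega(1+L)\le C\|\bm b\| ,
\end{align}
so $\|\tilde{\bm x}-\bm x'\|^2\le CD$. This proves Eq.~(\ref{eq:errorbound}).

\subsection{Exponential convergence}

Let $U(\bm a)=\min_{\bm a^*\in\Pol}V(\bm a|\bm a^*)$. By Eq.~(\ref{eq:Vnorm}),
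\begin{align}
\frac c2\dist(\bm a,\Pol)^2\le U(\bm a)\le\frac\lambda2\dist(\bm a,\Pol)^2 .
\label{eq:U}
\end{align}
We apply Eq.~(\ref{eq:step}) with the minimizing $\bm a^*$, and use Eqs.~(\ref{eq:errorbound}) and (\ref{eq:U}). This gives a constant $\nu>0$ such that
\begin{align}
U(\bm a^{t+1})\le e^{-2\nu\gamma}\,U(\bm a^t)
\label{eq:Udecay}
\end{align}
whenever condition~(\ref{eq:sparse}) holds at time $t$. In continuous time, Eq.~(\ref{eq:dissip}) bounds the upper right derivative of $U$ by $-2\nu U$ in the same way.

It remains to check condition~(\ref{eq:sparse}). It is trivial if all neurons are held, since then $\bm d=0$. In general, $d_i\ne0$ requires $a_i<h/2$, whereas all points of $\Pol$ have coordinates of at least $h$. The number of nonzero entries of $\bm d$ is therefore at most
\begin{align}
\frac4{h^2}\dist(\bm a,\Pol)^2\le\frac{8U}{ch^2}.
\end{align}
With $r^2=ch^2\epsilon_0/(8\lambda)$, this bound is initially at most $\epsilon_0N/2$. Since $U$ cannot increase while condition~(\ref{eq:sparse}) holds, the condition persists for all times.

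Equations~(\ref{eq:U}) and (\ref{eq:Udecay}) now give Eq.~(\ref{eq:contract}) with $C_0=\sqrt{\lambda/c}$. Finally, $\|\bm F\|\le C\,\dist(\bm a,\Pol)$ by Eqs.~(\ref{eq:dissip}) and (\ref{eq:errorbound}). The trajectory thus has finite length and converges to a point of $\Pol$. \hfill$\square$

\section{Derivation of Theorem~\ref{thm:upper}}
\label{app:upper}

Let $1/2<\alpha<1$, and choose $\epsilon>0$ with $(2^{-1/2}+\epsilon)^2<\alpha$. With $R=2\one\one^\top/N-I$, consider the closed convex cone
\begin{align}
\mathcal C=\left\{\bm x:\ \|(R\bm x)_-\|\le\epsilon\sqrt N\,\bar x\right\}.
\end{align}
It contains the image of the positive orthant under $R$, so its statistical dimension is of order $N$. A unit vector $\bm x\in\mathcal C$ has $\|(R\bm x)_-\|\le\epsilon$, and therefore
\begin{align}
\bm z\cdot\bm x=R\bm z\cdot R\bm x\le\|(R\bm z)_+\|+\epsilon\|\bm z\| .
\end{align}
Since $R\bm z$ is standard Gaussian, the statistical dimension is at most $(2^{-1/2}+\epsilon)^2N$. By (F4), $\ker X^\top\cap\mathcal C=\{0\}$ with high probability.

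Suppose that some $\bm x$, normalized to $\bar x=1$, violates Eq.~(\ref{eq:upper}). Let $\bm x'$ be its orthogonal projection onto $\ker X^\top$. Below, $C$ depends only on $\alpha$. By (F1), $\|\bm x-\bm x'\|\le C\eta\sqrt N$. For small $\eta$ it follows that $\bar x'\ge1/2$ and $\|(J\bm x')_-\|\le C\eta\sqrt N$. Equation~(\ref{eq:decomp}) gives $J\bm x'=\bar x'\one-\alpha\bm x'$, and hence
\begin{align}
R\bm x'=\frac1\alpha J\bm x'+\left(2-\frac1\alpha\right)\bar x'\,\one .
\end{align}
The last term is entrywise positive, so $\|(R\bm x')_-\|\le C\eta\sqrt N$. For small enough $\eta$, the vector $\bm x'$ is then a nonzero element of $\ker X^\top\cap\mathcal C$. This contradiction proves Eq.~(\ref{eq:upper}).

A super-retrieval state has $\bar a=(1-\alpha)\bar x>0$. For $1/2<\alpha<1$ it would violate Eq.~(\ref{eq:upper}), and for $\alpha=1$ it is impossible outright. For $\alpha>1$, the matrix $X^\top$ is injective with high probability~\cite{BaiYin}, which forces $\bm x=\bm a=0$. \hfill$\square$

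\end{document}
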